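\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fM}{\mathfrak M}

\begin{document}

\title[Steady Euler Flows with Rough Inlet Data]{Steady Subsonic Euler Flows with Rough Inlet Data and Stagnation Zones in Arbitrary Infinitely Long Nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steady Euler flows, nozzles, vortex sheets, entropy waves, stagnation, existence, uniqueness, critical mass flux}
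\subjclass[2020]{35Q31, 35R35, 35J70, 76G25, 76N10}

\begin{abstract}
We prove existence and uniqueness of steady subsonic solutions of the full Euler system in an arbitrary infinitely long plane nozzle, with no sign or monotonicity condition on the inlet vorticity and entropy. The inlet data may be merely of bounded variation, or rougher, so infinitely many vortex sheets and entropy waves are allowed. A solution exists as soon as the inlet Mach number is below a constant depending only on the nozzle and the adiabatic exponent, and it persists until its maximal Mach number tends to one. It may contain zones of gas at rest, and we show that these cannot be avoided in general. For piecewise $C^{1,1}$ data, stagnation is possible only on streamlines issuing from a sharp local minimum of the total pressure. Every other characteristic discontinuity is a $C^{2,\alpha}$ curve, with positive speed on both sides.
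\end{abstract}
\maketitle

\section{Introduction}

The steady plane motion of a polytropic gas obeys the full Euler system
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p=0,\qquad \Div(\rho\bu B)=0,
\end{equation}
for the density $\rho$, velocity $\bu=(u_1,u_2)$, and pressure $p$ as functions of $\bx=(x,y)$. With $\gamma>1$, the Bernoulli function, entropy function, and Mach number are
\[
B=\frac{|\bu|^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
S=\frac{\gamma p}{(\gamma-1)\rho^\gamma},\qquad
M=|\bu|\sqrt{\frac{\rho}{\gamma p}}.
\]

We study subsonic flows through an infinitely long nozzle, given the mass flux $m$ and the inlet velocity and entropy $u_-(s)$, $S_-(s)$, $0\le s\le1$. Set
\[
H=u_-^2S_-^{-1/\gamma}.
\]
Chen--Huang--Wang--Xiang \cite{CHWX} solved this problem in an arbitrary nozzle, for $m$ above a critical value, when the data are positive, of class $C^{1,1}$ apart from finitely many jumps, and satisfy
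\begin{equation}\label{signs}
\begin{gathered}
H'(0)\le0\le H'(1);\\
[H],[S_-]\ge0\ \text{at each jump, and}\ H',S_-'\ge0\ \text{just below it}
\end{gathered}
\end{equation}
(or the mirror image of the second line). Their discontinuities are Lipschitz curves, and their theorems leave open whether the flow becomes sonic at the critical mass flux.

Recently, Chen--Deng--You \cite{CDY} treated positive piecewise $C^{1,\alpha}$ data with one jump without \eqref{signs}, and obtained a $C^{2,\alpha}$ discontinuity. They deform a straight nozzle, and their solution exists until it either becomes sonic or loses the positive lower bound for $\rho u_1$. A prescribed nozzle need not be reached in this way.

In this paper we solve the problem in every nozzle, with neither \eqref{signs} nor any differentiability of the data, by allowing the gas to come to rest. We prove that the solution is unique and becomes sonic at the critical mass flux. For piecewise $C^{1,1}$ data, we also show that stagnation is excluded in every nozzle by a condition on $H$ alone that is weaker than \eqref{signs}.

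There are three main difficulties. First, the vorticity need not even be a measure, so the speed must be bounded without derivatives of the data. We compare the flow with exact circular flows that carry the same total pressure on corresponding streamlines. Second, the Lagrangian transformation collapses each zone of gas at rest, and the height of the streamlines is only a $BV$ function. We prove a modulus of continuity for the pressure that is independent of the regularity of the data. The pressure can then be paired with the singular part of the derivative of the height, and Bernoulli's law gives this term the sign needed for uniqueness. Third, Hopf's lemma fails on a Lipschitz vortex sheet. We show that the sheet would be $C^{1,\delta}$ at a stagnation point, because its two sides almost decouple there, and this yields a contradiction.

The nozzle problem goes back to Bers \cite{Bers}. Flows with small vorticity were constructed by Xie--Xin \cite{XX} and Chen--Deng--Xiang \cite{CDX}, and flows with convex inlet velocity by Du--Xie--Xin \cite{DXX}. Nearly flat contact discontinuities were studied by Bae \cite{Bae} and Bae--Park \cite{BP}. Li--L\"u--Shahgholian--Xie \cite{LLSX} constructed incompressible nozzle flows with stagnation zones for the Poiseuille inlet profile; their uniqueness theorem assumes $u_1>0$ inside the nozzle.

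Several of our tools are borrowed. The reduced stream function is due to Crocco \cite{Cr}, and the role of $H$ reflects the substitution principle of Munk--Prim \cite{MP}. Comparison of subsonic flows goes back to Gilbarg \cite{Gi}. For the variational structure, see Li--Shi--Tang--Xie \cite{LSTX}. From \cite{CHWX} we take the use of the sliding method \cite{BN}, the elliptic system for the pressure and flow angle, and the idea of proving uniqueness in Lagrangian coordinates. The continuation in $m$ follows the scheme for potential flows \cite{Bers,DXY}.

The main theorems are stated in \S2, and the problem is reformulated in \S3. In \S4 we derive uniform estimates for smooth data. Theorem \ref{main} is proved in \S5 and Theorem \ref{structure} in \S6. Incompressible flows are discussed in \S7.

\section{Mathematical Formulation and Main Results}

\subsection{The nozzle}
Fix $\alpha\in(0,1)$. A \emph{channel} is a domain $\Omega=\{w_1(x)<y<w_2(x)\}$ with $\|w_i\|_{C^{2,\alpha}(\R)}<\infty$ and $\inf(w_2-w_1)>0$. Its walls are $W_i=\{y=w_i(x)\}$, and we put $K=\max_i\|w_i'\|_\infty$. As in \cite{CHWX}, a \emph{nozzle} is a channel with
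\[
(w_1,w_2)\to(0,1)\ \text{ as }x\to-\infty,\qquad (w_1,w_2)\to(a,b)\ \text{ as }x\to\infty .
\]

\subsection{Requirements at the inlet}
We assume only that
\begin{equation}\label{data}
\begin{gathered}
u_-,\ S_-,\ 1/S_-\in L^\infty(0,1),\qquad u_->0,\ S_->0\ \text{ a.e.},\\
H\text{ agrees a.e. with a lower semicontinuous function.}
\end{gathered}
\end{equation}
The second line holds whenever the data are continuous a.e., in particular for $BV$ data. We always use the representative of $H$ that is \emph{normalized}, meaning that
\[
H(s)=\lim_{\delta\downarrow0}\ \operatorname*{ess\,inf}_{|t-s|<\delta}H(t)\qquad\text{for every }s\in[0,1].
\]
It exists by \eqref{data} and Lebesgue's differentiation theorem, and it is lower semicontinuous. At a jump it takes the smaller one-sided limit.

For $m>0$ let $\beta=\big(m/\int_0^1u_-S_-^{-1/\gamma}\big)^{\gamma-1}$. The inlet state with mass flux $m$ is
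\[
\rho_-=\beta^{\frac1{\gamma-1}}S_-^{-\frac1\gamma},\quad
p_-=\tfrac{\gamma-1}{\gamma}\beta^{\frac\gamma{\gamma-1}},\quad
B_-=S_-^{\frac1\gamma}\big(\tfrac H2+\beta\big),\quad
M_-^2=\frac{H}{(\gamma-1)\beta}.
\]
Its \emph{total pressure}, the pressure the gas would have at zero speed, is
\[
A_-=p_-\Big(1+\frac{H}{2\beta}\Big)^{\frac\gamma{\gamma-1}} .
\]
Let $\hat m$ be the mass flux for which $\|M_-\|_\infty=1$, so that $\|M_-\|_\infty^2=(\hat m/m)^{\gamma-1}$.

\subsection{Weak solutions}
A \emph{weak solution with mass flux $m$} is a bounded distributional solution of \eqref{euler}, with $\rho$ and $p$ bounded away from zero, for which there is a Lipschitz function $\Psi$ satisfying
\[
\nabla\Psi=\rho(-u_2,u_1),\qquad \Psi|_{W_1}=0,\qquad\Psi|_{W_2}=m .
\]
This includes the slip condition. If $u_1\ge0$, the relation $\Psi(\bx)=\int_0^{\ell(\bx)}\rho_-u_-$ defines a continuous function $\ell:\overline\Omega\to[0,1]$, the inlet height of the streamline through $\bx$.

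\medskip
\noindent\textbf{Problem 2.1($m$).} Find a weak solution with mass flux $m$ such that
\begin{enumerate}
\item[(a)] $p\in C(\overline\Omega)$, $M\le1$, and $|u_2|\le Cu_1$ a.e. for some $C>0$;
\item[(b)] $(B,S)=(B_-,S_-)(\ell)$ a.e. in $\{\bu\ne0\}$, and $p=A_-(\ell)$ a.e. in $\{\bu=0\}$;
\item[(c)] $(\rho,u_1,u_2,p)(x+L,y)\to(\rho_-,u_-,0,p_-)(y)$ in $L^1_{\rm loc}(\R\times(0,1))$ as $L\to-\infty$.
\end{enumerate}
\medskip

The second part of (b) is Bernoulli's law at zero speed, and is void if $u_1>0$ a.e. Piecewise smooth subsonic flows with contact discontinuities, the given inlet state, and $\inf u_1>0$ satisfy (a)--(c). The density of gas at rest does not enter \eqref{euler}, so we identify solutions that differ only in the values of $\rho$ on $\{\bu=0\}$.

\subsection{Main theorems}
Let $\fM$ be the set of $m>0$ for which Problem 2.1($m$) has a solution with $\|M\|_\infty<1$.

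\begin{theorem}[General inlet data]\label{main}
Let $\Omega$ be any nozzle and let \eqref{data} hold.
\begin{enumerate}
\item[(i)] There is $C_0$, depending only on $\gamma$ and $\Omega$, such that
$(C_0\hat m,\infty)\subset\fM\subset(\hat m,\infty)$.
\item[(ii)] For $m\in\fM$, Problem 2.1($m$) has exactly one solution.
\item[(iii)] This solution satisfies $|u_2|\le Ku_1$ and
\[
|p(\bx)-p(\bx')|\le C\big|\log|\bx-\bx'|\big|^{-1/2}\qquad\text{for }|\bx-\bx'|<\tfrac12 .
\]
There is a constant $p_+\le\min A_-$ such that $p\to p_\pm$ uniformly as $x\to\pm\infty$. Downstream, $u_2\to0$ in the sense of {\rm(c)}. If $p_+<\min A_-$, the solution converges in that sense to a shear flow.
\item[(iv)] $\fM$ is open, and $\|M\|_\infty$ is a continuous function of $m\in\fM$ that tends to $1$ at each finite boundary point of $\fM$. In particular, if $(m_{\rm c},\infty)$ is the unbounded component of $\fM$, then
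\[
\hat m\le m_{\rm c}\le C_0\hat m,\qquad \lim_{m\downarrow m_{\rm c}}\|M\|_\infty=1 .
\]
\end{enumerate}
\end{theorem}

The \emph{stagnation set} is $Z=\{\bx\in\overline\Omega: p=A_-(\ell)\}$. We call $s_*\in[0,1]$ a \emph{sharp minimum} of $H$ if, for some $c>0$,
\[
H(s)\ge H(s_*)+c|s-s_*|\qquad\text{for all }s\in[0,1]\text{ near }s_* .
\]

\begin{theorem}[Piecewise smooth inlet data]\label{structure}
Let $0=s_0<\dots<s_N=1$, and let $u_-$ and $S_-$ extend from each $(s_{k-1},s_k)$ to positive $C^{1,1}$ functions on its closure. Let $m\in\fM$.
\begin{enumerate}
\item[(i)] If $\bx\in Z$, then $\ell(\bx)$ is a sharp minimum of $H$. The solution is locally $C^{1,\alpha}$ in each layer $\{s_{k-1}<\ell<s_k\}$. If $s_k$ is not a sharp minimum, then $\{\ell=s_k\}$ is a $C^{2,\alpha}_{\rm loc}$ graph, and the solution is locally $C^{1,\alpha}$ up to it in each adjacent layer.
\item[(ii)] If $H$ has no sharp minimum, then $\inf u_1>0$.
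\item[(iii)] If every global minimum point of $H$ is sharp, then
\[
I_H:=\int_0^1\Big(\frac{H}{H-\min H}\Big)^{1/2}\dd s<\infty ,
\]
and $\bu$ vanishes on a nonempty open set whenever $b-a>I_H$.
\end{enumerate}
\end{theorem}

\begin{remark}
Conditions \eqref{signs} exclude sharp minima. For the data of \cite[Theorems 2.1--2.2]{CHWX}, we therefore obtain in addition that the discontinuities are $C^{2,\alpha}$, that $u_1$ is bounded below up to them, and that the critical mass flux is sonic. The sign conditions on $S_-$ are not needed.
\end{remark}

\begin{remark}
Theorem \ref{main}(i) is false if stagnation is forbidden. For $S_-=1$ and $u_-=\sqrt{1+s}$ we have $I_H=\sqrt2+\log(1+\sqrt2)<2.3$. If $b-a\ge2.3$, every uniformly subsonic solution, for any $m$, has a zone of gas at rest.
\end{remark}

\begin{remark}
We do not claim that $\fM$ is connected, or that every sharp minimum produces stagnation in some nozzle.
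\end{remark}

\section{Mathematical Reformulation and Preliminary Results}

\subsection{The reduced stream function}
Write $\bv=\bu/\sqrt{2B}=q\be$, where $q\ge0$ and $\be=(\cos\theta,\sin\theta)$. Put $\be^\perp=(-\sin\theta,\cos\theta)$ and
\[
\Pi(q)=(1-q^2)^{\frac\gamma{\gamma-1}},\qquad j(q)=-\Pi'(q),\qquad
A=\tfrac{\gamma-1}\gamma\big(BS^{-1/\gamma}\big)^{\frac\gamma{\gamma-1}} .
\]
The definitions of $B$ and $S$ give
\begin{equation}\label{crocco}
p=A\Pi(q),\quad \rho\bu=\frac{Aj(q)}{\sqrt{2B}}\,\be,\quad
\rho|\bu|^2=Aqj(q),\quad M^2=\frac{2q^2}{(\gamma-1)(1-q^2)} .
\end{equation}
Thus $M\le1$ means $q\le q_*:=\sqrt{(\gamma-1)/(\gamma+1)}$, and $j'>0$ on $[0,q_*)$. Define
\begin{equation}\label{inlet}
q_-=\Pi^{-1}\Big(\frac{p_-}{A_-}\Big),\quad \psi_-(s)=\int_0^sj(q_-),\quad Q=\psi_-(1),\quad A=A_-\circ\psi_-^{-1}.
\end{equation}
From now on $A$ is a function on $[0,Q]$, with infimum $A_{\min}$ and supremum $A_{\max}$. Since $\psi_-'>0$ a.e., both $\psi_-$ and its inverse preserve null sets. Hence $A$ is normalized.

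\begin{definition}
Let $A$ be a bounded, positive, normalized function on $[0,Q]$. An \emph{$A$-flow} in a channel $\Omega$ is a pair $(\psi,p)$, with $\psi$ Lipschitz and $p$ continuous on $\overline\Omega$, such that $\psi|_{W_1}=0$, $\psi|_{W_2}=Q$, $|\psi_x|\le C\psi_y$ for some $C>0$, and
\begin{equation}\label{flow}
p=A(\psi)\Pi(q)\ \text{ a.e.},\qquad \Div\big(A(\psi)qj(q)\,\be\otimes\be\big)+\nabla p=0 .
\end{equation}
Here $q$ and $\be$ are defined by $\nabla\psi=j(q)\be^\perp$, on the increasing branch of $j$.
\end{definition}

\noindent\textbf{Problem 3.1($m$).} With the data \eqref{inlet}, find an $A$-flow such that $\psi(x,y)\to\psi_-(y)$ as $x\to-\infty$.
\medskip

A solution of Problem 2.1($m$) gives one of Problem 3.1($m$) through $\psi=\psi_-(\ell)$. Indeed, by \eqref{crocco}, $\psi$ is a bi-Lipschitz function of $\Psi$ with derivative $\sqrt{2B_-}/A_-$, so that $\nabla\psi=j(q)\be^\perp$. We use here that the gradient of a Lipschitz function vanishes a.e. on the preimage of a null set.

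Conversely, given a solution of Problem 3.1($m$), put
\begin{equation}\label{back}
\ell=\psi_-^{-1}(\psi),\qquad \bu=\sqrt{2B_-(\ell)}\,\bv,\qquad \rho=\Big(\frac{\gamma p}{(\gamma-1)S_-(\ell)}\Big)^{1/\gamma},
\end{equation}
with a Borel representative of $S_-$ bounded between positive constants. Both $\rho\bu$ and $\rho\bu B$ have the form $f(\psi)(\psi_y,-\psi_x)$ with $f$ bounded, so they are divergence free. We obtain a weak solution satisfying (a) and (b). Condition (c) will be checked in \S5.

\subsection{A modified problem}
Fix $q_0\in(0,q_*)$. Replace $j$ by a smooth odd function on $\R$ that agrees with it on $[0,q_0]$, is affine for large $q$, and satisfies $0<\lambda\le j'\le\Lambda$. Replace $\Pi$ by $1-\int_0^qj$. Then
\begin{equation}\label{concave}
\lambda I\le-D^2_{\bv}\Pi(|\bv|)\le\Lambda I,\qquad \tfrac\lambda2q^2\le1-\Pi(q)\le\tfrac\Lambda2q^2 .
\end{equation}
\textbf{Problem 3.2($m,q_0$)} is Problem 3.1($m$) with these replacements, made also in \eqref{inlet}. It makes sense for all $m>0$. We use the modified functions unless we say otherwise.

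\subsection{Lagrangian coordinates}
Let $D=\R\times[0,Q]$, $T(x,y)=(x,\psi(x,y))$, and
\[
\varphi(x,z)=w_1(x)+\big|\{y\in(w_1(x),w_2(x)):\psi(x,y)<z\}\big|,\qquad(x,z)\in\R^2 .
\]
The function $\varphi$ is nondecreasing in $z$. The cone condition $|\psi_x|\le C\psi_y$ makes it uniformly Lipschitz in $x$. The map $T$ need not be injective. However, $\int_\Omega(f\circ T)\psi_y=\int_Df$, and $T$ identifies $\{\psi_y>0\}$ with $D$ up to null sets. In this way we regard $q$, $\theta$, and $\bv$ as functions on $D$.

\begin{lemma}\label{lagr}
For an $A$-flow, $p=P\circ T$ with $P\in C(D)$, and $P(x,z)\le A(z)$ everywhere. Moreover,
\begin{equation}\label{lag}
\varphi_x=\tan\theta\ \text{ a.e. in }D,\qquad
\partial_z\varphi=\frac{\mathbf 1_D\dd x\dd z}{j(q)\cos\theta}+\nu\ \text{ in }\R^2,
\end{equation}
where $\nu\ge0$ is a measure carried by $\{P=A\}$. Extend $P$ constantly in $z$, and extend $V=Aq\sin\theta$ by zero, outside $D$. Then $V_x+P_z=0$ in $\R^2$.
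\end{lemma}

\begin{proof}
Each fibre of $T$ is a point or a vertical segment. By the cone condition, the open part of such a segment lies in the interior of a level set of $\psi$. There $\nabla p=0$, by the second equation in \eqref{flow}. So $p$ is constant on fibres, and $P$ is continuous because $T$ is a proper continuous surjection. This part of the argument does not use the first equation in \eqref{flow}. That equation gives $P\le A$ a.e., hence everywhere, since $A$ is normalized.

Differentiating $\psi(x,\varphi(x,z))=z$ gives $\varphi_x$. The measure $\partial_z\varphi$ is the image of Lebesgue measure on $\Omega$ under $T$. The set $\{q>0\}$ contributes the first term in \eqref{lag}. The set $\{q=0\}$, on which $p=A(\psi)$ a.e., contributes $\nu$.

Testing the vertical momentum equation with $\zeta\circ T$ gives $\int_D(V\zeta_x+P\zeta_z)=0$ for $\zeta$ compactly supported in the interior of $D$. The equation holds across $z=0$ and $z=Q$ because $P$ is continuous and $V$ is bounded.
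\end{proof}

\section{Existence and Uniform Estimates for Smooth Data}

\begin{theorem}\label{smooth}
Let $\Omega$ be a channel that is periodic in $x$. Let $A\in C^\infty(\R)$ be positive, constant near $(-\infty,0]$, and constant near $[Q,\infty)$. There is an $A$-flow with $\psi\in C^{2,\alpha}(\overline\Omega)$ and $\psi_y>0$ such that
\begin{gather}
|\psi_x|\le K\psi_y,\qquad q^2\le C_1\,\frac{A_{\max}-A_{\min}+A_{\max}Q^2}{A_{\min}},\label{E1}\\
\int_{\Omega\cap\{|x-L|<1\}}q^2|\nabla\theta|^2\le C_2\qquad\text{for all }L\in\R,\label{E2}\\
|p(\bx)-p(\bx')|\le C_2\big|\log|\bx-\bx'|\big|^{-1/2}\qquad\text{for }|\bx-\bx'|<\tfrac12.\label{E3}
\end{gather}
The constant $C_1$ depends only on $\lambda$, $\Lambda$, and bounds for $\|w_i\|_{C^2}$ and $1/(w_2-w_1)$. The constant $C_2$ depends in addition only on bounds for $Q$, $A$, and $1/A$.
\end{theorem}

\begin{proof}
The proof has five steps.

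\smallskip
\emph{Step 1: Existence.} Let $G(\xi)=\max_{\bv}(\xi\cdot\bv+\Pi(|\bv|))$. This function is smooth, $\Lambda^{-1}I\le D^2G\le\lambda^{-1}I$, and $G\ge G(0)=1$. If $\xi=j(q)\be^\perp$, then $G=qj+\Pi$ and $\nabla G=q\be^\perp$.

Minimize $\int A(\psi)G(\nabla\psi)$ over one period, among periodic $H^1$ functions with the required boundary values. Truncation does not increase the energy, so there is a minimizer with $0\le\psi\le Q$. It solves
\begin{equation}\label{pde}
\Div\nabla G(\nabla\psi)=(\log A)'(\psi)\,\Pi(q).
\end{equation}
Bounded weak solutions of smooth, scalar, uniformly elliptic equations with quadratic growth in the gradient are smooth inside, and $C^{2,\alpha}$ up to a $C^{2,\alpha}$ boundary with $C^{2,\alpha}$ data \cite[Chapter 4]{LU}. Put $p=A(\psi)\Pi(q)$. The energy-momentum tensor
\[
A(\psi)\big(GI-\nabla\psi\otimes\nabla G\big)=pI+A(\psi)qj\,\be\otimes\be
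\]
is divergence free, which is \eqref{flow}.

\smallskip
\emph{Step 2: Direction of the flow.} The right side of \eqref{pde} vanishes when $\psi$ is near $0$ or $Q$. By the strong maximum principle and Hopf's lemma, $0<\psi<Q$ in $\Omega$ and $\psi_y>0$ on the walls.

The difference of two $C^2$ solutions of \eqref{pde} solves a linear elliptic equation with locally bounded coefficients. Hence two ordered solutions that touch at an interior point of a connected open set coincide there. Compare $\psi(x,y+t)$ with $\psi(x,y)$ on their common domain, which is empty for large $t$. For every $t>0$ the first is strictly larger on the boundary of that domain. As $t$ decreases, a first contact at some $t>0$ would thus be interior, which is impossible. So $\psi_y\ge0$, and the strong maximum principle for the differentiated equation gives $\psi_y>0$.

\smallskip
\emph{Step 3: Equations for $\theta$ and $p$.} Let $\partial_s=\be\cdot\nabla$ and $\partial_n=\be^\perp\cdot\nabla$. From $\Div(j\be)=0$ and \eqref{flow},
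\[
j'\partial_sq+j\partial_n\theta=0,\qquad \partial_sp=-Aj\,\partial_sq,\qquad\partial_np=-Aqj\,\partial_s\theta .
\]
With $\nabla^\perp=(-\partial_y,\partial_x)$, this gives
\begin{equation}\label{CR}
\nabla^\perp p=\cK\nabla\theta,\qquad -\nabla^\perp\theta=\frac{\cK}{\det\cK}\nabla p,\qquad
\cK=Aj\Big(q\,\be\otimes\be+\frac j{j'}\,\be^\perp\otimes\be^\perp\Big).
\end{equation}
Both eigenvalues of $\cK$ are comparable to $Aq^2$. Taking divergences, we see that $\theta$ and $p$ obey the maximum and minimum principles. Since $\tan\theta=w_i'$ on $W_i$, we get $|\tan\theta|\le K$.

\smallskip
\emph{Step 4: Comparison with circular flows.} Choose $R_0>0$ with $R_0\|w_i''\|_\infty\le1$, and put $d=\inf(w_2-w_1)/\sqrt{1+K^2}$. A radially increasing function $z=\psi^\circ(R)$ solves \eqref{pde} if
\[
\frac{\dd R}{\dd z}=\frac1{j(q)},\qquad\frac{\dd P}{\dd z}=\frac{A(z)q}{R},\qquad P=A(z)\Pi(q).
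\]
We solve this system with $R(0)=R_0$. Put $Y=(A_{\max}-P)^{1/2}$. By \eqref{concave}, $(Aq)^2\le2A_{\max}Y^2/\lambda$, so that
\[
\frac{\dd Y}{\dd z}\ge-\frac1{R_0}\Big(\frac{A_{\max}}{2\lambda}\Big)^{1/2}.
\]
Set $q_1=2Q/(\lambda d)$ and $Y_1=(A_{\max}-A_{\min}+\frac12A_{\max}\Lambda q_1^2)^{1/2}$. By \eqref{concave}, $Y\ge Y_1$ implies $q\ge q_1$, and hence $\dd R/\dd z\le d/(2Q)$. Choose $P(0)$ so that
\[
Y(0)=Y_1+\frac Q{R_0}\Big(\frac{A_{\max}}{\lambda}\Big)^{1/2}.
\]
Then the solution exists on $[0,Q]$ with $Y>Y_1$. Thus $\psi^\circ$ increases from $0$ to $Q$ across an annulus of width at most $d/2$.

Given $\bx_0\in W_1$, place the annulus so that its inner disc lies in $\{y\le w_1(x)\}$ and touches $W_1$ at $\bx_0$. Lower it by $t>0$. It does not meet $W_2$, and its closed inner disc does not meet $\overline\Omega$. On the boundary of its intersection with $\overline\Omega$ we therefore have either $\psi=0<\psi^\circ$ or $\psi<Q=\psi^\circ$. The intersection is empty for large $t$. Sliding as in Step 2 gives $\psi\le\psi^\circ$ for all $t>0$, and hence for $t=0$.

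Both functions then vanish at $\bx_0$, so $|\nabla\psi(\bx_0)|\le|\nabla\psi^\circ(\bx_0)|$. This means that $p(\bx_0)\ge A_{\max}-Y(0)^2$. The reflection $(y,\psi)\mapsto(-y,Q-\psi)$ gives the same bound on $W_2$, and Step 3 extends it to $\Omega$. Since $\frac\lambda2A_{\min}q^2\le A_{\max}-p$, \eqref{E1} follows.

\smallskip
\emph{Step 5: Continuity of the pressure.} Let $\Theta$ be a Lipschitz extension to $\Omega$ of the inclination angles of the walls. Testing $\Div(\cK\nabla\theta)=0$ with $\eta(x)^2(\theta-\Theta)$, for a cut-off function $\eta$, gives \eqref{E2}. By \eqref{CR}, $\nabla p$ is bounded in $L^2$ on the same sets. We claim that
\begin{equation}\label{mono}
\osc_{\Omega\cap B_r}p\le\osc_{\Omega\cap\partial B_r}p+Cr
\end{equation}
for small discs that lie in $\Omega$ or are centred on a wall. In the first case this is the maximum principle.

In the second case, let $t\ge t_0:=\sup_{\Omega\cap\partial B_r}p$, let $\zeta=(p-t)_+$ in $\Omega\cap B_r$, and let $\mu(t)=|\{\zeta>0\}|$. We have $\cK/\det\cK\ge cI$. By \eqref{CR}, the conormal derivative of $p$ on the wall equals the curvature of the wall, up to sign. Hence
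\[
c\int|\nabla\zeta|^2\le C\int_{\partial\Omega\cap B_r}\zeta\le C\int|\nabla\zeta| .
\]
So $\|\nabla\zeta\|_{L^1}\le C\mu(t)$, and Sobolev's inequality gives $f(t):=\int\zeta\le C\mu(t)^{3/2}$. As $f'=-\mu$, we have $(f^{1/3})'\le-c$ while $f>0$. Also $f(t_0)\le Cr^3$. Thus $p\le t_0+Cr$. The same argument for $-p$ proves \eqref{mono}.

For such discs $\Omega\cap\partial B_r$ is connected, so Lebesgue's classical estimate
\[
\int_{r_1}^{r_2}\Big(\osc_{\Omega\cap\partial B_r}p\Big)^2\frac{\dd r}r\le2\pi\int_{\Omega\cap B_{r_2}}|\nabla p|^2\le C
\]
applies. Let $\delta=|\bx-\bx'|$ be small. If $\operatorname{dist}(\bx,\partial\Omega)\ge\delta^{1/2}$, use discs about $\bx$ with $\delta<r<\delta^{1/2}$. Otherwise use discs about a nearest wall point with $2\delta^{1/2}<r<\delta^{1/4}$. With \eqref{mono}, this gives \eqref{E3}.
\end{proof}

\section{Solutions with General Inlet Data}

\subsection{Uniqueness}

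\begin{lemma}\label{unique}
Two $A$-flows in the same channel have the same $P$ and $\bv$ on $D$, and the difference of their functions $\varphi$ is independent of $x$. This also holds for the unmodified $j$, provided one of the flows has $\|q\|_\infty<q_*$.
\end{lemma}

\begin{proof}
Label the flows by $i=1,2$, and write $\hat f=f_1-f_2$. The function $\hat\varphi$ is bounded, vanishes outside $D$, and belongs to $BV_{\rm loc}(\R^2)$, with $\hat\varphi_x\in L^\infty$. Test $\hat V_x+\hat P_z=0$ with a mollification of $\eta(x)^2\hat\varphi$, where $\eta\in C_c^\infty(\R)$. Since $\hat P$ is continuous and $\hat V$ is bounded, the limit is
\begin{equation}\label{pair}
\int\eta^2\hat V\hat\varphi_x+\int\eta^2\hat P\dd(\partial_z\hat\varphi)=-2\int\eta\eta'\hat V\hat\varphi .
\end{equation}

The measure $\nu_1$ is carried by the set where $P_1=A\ge P_2$, and symmetrically for $\nu_2$. Hence $\hat P\,(\nu_1-\nu_2)\ge0$. By \eqref{lag}, the rest of the left side of \eqref{pair} is the integral over $D$ of $\eta^2$ times
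\[
\sum_{(i,k)=(1,2),(2,1)}\frac{A}{j(q_i)\cos\theta_i}\Big(\Pi(q_i)-\Pi(q_k)+j(q_i)\,\be_i\cdot(\bv_i-\bv_k)\Big);
\]
the terms containing the horizontal components of $\bv_i-\bv_k$ cancel in this sum. Since $\nabla_{\bv}\Pi(|\bv|)=-j\be$, each bracket is at least $\frac\lambda2|\hat\bv|^2$ by \eqref{concave}.

For the unmodified $j$, $\Pi(|\bv|)$ is concave on $\{|\bv|\le q_*\}$ and uniformly concave on smaller discs. Both brackets are then nonnegative. By Taylor's formula, the one based at the uniformly subsonic flow is at least $c|\hat\bv|^2$.

In either case, \eqref{pair} and the Cauchy--Schwarz inequality give
\[
\int_D\eta^2|\hat\bv|^2\le C\int_\R(\eta')^2 .
\]
Take $\eta=1$ on $[-L,L]$ with $\int(\eta')^2\le C/L$, and let $L\to\infty$. Then $\hat\bv=0$. Hence $\hat P=0$, and $\hat\varphi_x=0$ because $q_i>0$ a.e. in $D$.
\end{proof}

\subsection{Compactness}
For an $A$-flow let $O=\{\bx\in\Omega:p<A(\psi)\}$, which is open. When $A$ is not smooth, \eqref{E2} will mean that $\theta\in H^1_{\rm loc}(O)$ and that the bound holds with $O$ in place of $\Omega$. We extend $\psi$ and $p$ constantly in $y$ outside $\Omega$.

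\begin{lemma}\label{compact}
Let $(\psi_n,p_n)$ be $A_n$-flows satisfying \eqref{E1}--\eqref{E3} uniformly, in channels whose walls converge locally uniformly to those of a channel $\Omega$. Let $A$ be bounded, positive, and normalized. Assume that $Q_n\to Q>0$, that $A_n$ and $1/A_n$ are uniformly bounded, and that
\begin{equation}\label{conv}
A_n\to A\ \text{ in measure},\qquad \liminf A_n(z_n)\ge A(z)\ \text{ whenever }z_n\to z .
\end{equation}
Then a subsequence converges locally uniformly to an $A$-flow $(\psi,p)$ with the same bounds. Moreover, $\nabla\psi_n\to\nabla\psi$ in $L^1_{\rm loc}$, and $P_n(x_n,z_n)\to P(x,z)$ whenever $(x_n,z_n)\to(x,z)$. For each bounded Borel function $f$, $f(\psi_n)\to f(\psi)$ in $L^1_{\rm loc}(O)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $(\psi_n,p_n)\to(\psi,p)$ locally uniformly and $A_n\to A$ a.e. Define $O$, $T$, and $\varphi$ from the limit, and put $Z'=\Omega\setminus O$.

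\smallskip
1. On a closed disc in $O$, \eqref{conv} gives $A_n(\psi_n)-p_n\ge c$ for large $n$. So $q_n$ and $\partial_y\psi_n$ are bounded below there, and the maps $T_n$ are uniformly bi-Lipschitz. Approximating $f$ in $L^1$ by continuous functions, we get $f(\psi_n)\to f(\psi)$ in $L^1$ on the disc. Likewise $A_n(\psi_n)\to A(\psi)$. Hence $q_n=\Pi^{-1}(p_n/A_n(\psi_n))$ converges in measure. By \eqref{E2} and Rellich's theorem, so does $\theta_n$, along a subsequence. Thus $\nabla\psi_n\to\nabla\psi$ in $L^1_{\rm loc}(O)$, and $p=A(\psi)\Pi(q)$ in $O$. The bound \eqref{E2} passes to the limit by weak lower semicontinuity.

\smallskip
2. For a.e. $(x,z)\in D$ the fibre of $T$ is a single point, and then $\varphi_n(x,z)\to\varphi(x,z)$. So at a.e. point of $T(Z')$ we have $\lim P_n/A_n\ge1$, which forces $q_n\to0$. By \eqref{lag}, $1/j(q_n)$ is locally bounded in $L^1(\dd x\dd z)$. Fatou's lemma gives $|T(Z')|=0$, so $\psi_y=0$ a.e. in $Z'$. The functions $\partial_y\psi_n$ are nonnegative and converge weakly to $\psi_y$. They therefore tend to zero in $L^1$ on bounded parts of $Z'$, and so does $\nabla\psi_n$, by the cone condition.

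\smallskip
3. By Steps 1--2 the momentum equation passes to the limit. As in Lemma \ref{lagr}, $p=P\circ T$ with $P$ continuous. Since $P<A$ outside the null set $T(Z')$, and $A$ is normalized, $P\le A$ everywhere. Hence $p=A(\psi)$ on $Z'$, and $(\psi,p)$ is an $A$-flow. Finally, choose points $(x_n,y_n)$ of the closed channels with $\psi_n(x_n,y_n)=z_n$. Each limit point $y$ of $y_n$ satisfies $\psi(x,y)=z$. So $P_n(x_n,z_n)=p_n(x_n,y_n)\to P(x,z)$.
\end{proof}

\subsection{Existence and asymptotic states}
For $t\le A_{\min}$, the width needed by a shear flow with pressure $t$ is
\[
J(t)=\int_0^Q\frac{\dd z}{j\big(\Pi^{-1}(t/A(z))\big)}\in(0,\infty].
\]
This function is increasing and continuous, with $J(-\infty)=0$. Put
\begin{equation}\label{pplus}
p_+=\max\{t\le A_{\min}:J(t)\le b-a\}.
\end{equation}

\begin{proposition}\label{modified}
For every $m>0$, Problem 3.2($m,q_0$) has exactly one solution. It satisfies \eqref{E1}--\eqref{E3}, and $p\to p_\pm$ uniformly as $x\to\pm\infty$. Its upstream translates converge to $(\psi_-,p_-)$ in the sense of Lemma \ref{compact}. Every limit of downstream translates has $\psi_x=0$, and this limit is unique if $p_+<A_{\min}$.
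\end{proposition}

\begin{proof}
1. Replace $A$ by $A(0)$ for $z<2/n$ and by $A(Q)$ for $z>Q-2/n$, and mollify at scale $1/n$. The resulting functions $A_n$ lie between $A_{\min}$ and $A_{\max}$. They satisfy \eqref{conv}, because $A$ is lower semicontinuous. Replace $w_i$ by $w_i\circ\chi_n$, where $\chi_n$ is smooth and periodic, $\chi_n(x)=x$ for $|x|\le n$, $|\chi_n'|\le1$, and $\|\chi_n'\|_{C^2}\le C$. Theorem \ref{smooth} and Lemma \ref{compact} give an $A$-flow in $\Omega$ satisfying \eqref{E1}--\eqref{E3}.

\smallskip
2. By Lemma \ref{compact}, any sequence of upstream translates has a subsequence converging to an $A$-flow in $\R\times(0,1)$. The pair $(\psi_-,p_-)$ is another such flow. By Lemma \ref{unique}, the limit has pressure $p_-$ and the same $\bv$ on $D$. The first term of $\partial_z\varphi$ in \eqref{lag} then has mass one on each vertical line, which is the whole width. So $\nu=0$, and the limit is $\psi_-$.

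\smallskip
3. If $J(p_+)=b-a$, there is a shear $A$-flow with pressure $p_+$ in $\R\times(a,b)$. Otherwise $p_+=A_{\min}$, and we obtain one by inserting a layer at rest, of width $b-a-J(p_+)$, at a level $z$ where $A(z)=A_{\min}$. By Lemma \ref{unique}, each downstream limit has pressure $p_+$ and $\psi_x=0$. Its measure $\nu$ has mass $b-a-J(p_+)$ per unit length. If $p_+<A_{\min}$, this mass is zero and the limit is determined.

\smallskip
4. For any solution, $\varphi(x,z)\to\psi_-^{-1}(z)$ as $x\to-\infty$, for $0<z<Q$. So Lemma \ref{unique} gives uniqueness.
\end{proof}

\subsection{The critical mass flux}
Let $\bar q(m,q_0)=\|q\|_\infty$ for the solution in Proposition \ref{modified}.

\begin{lemma}\label{cont}
For fixed $q_0$, $\bar q(m,q_0)$ is continuous in $m>0$.
\end{lemma}

\begin{proof}
Indicate the dependence on $m$ by a superscript, and put $\mathcal P^m(x,s)=P^m(x,\psi_-^m(s))$. Then
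\[
\Pi(\bar q)=\operatorname*{ess\,inf}_{\R\times(0,1)}\ \mathcal P^m/A_-^m ,
\]
and $A_-^m$ is continuous in $m$ in the supremum norm. It suffices to prove the same for $\mathcal P^m$.

Let $m_n\to m$. By \eqref{concave} and \eqref{inlet}, $(\psi^{m_n}_-)'$ is uniformly comparable to $\sqrt H$ and converges pointwise to $(\psi_-^m)'$. So the maps $g_n=\psi_-^m\circ(\psi_-^{m_n})^{-1}$ are uniformly bi-Lipschitz and tend to the identity. Since $A^{m_n}-A^m\circ g_n\to0$ uniformly, \eqref{conv} holds.

Take any points $(x_n,s_n)$, and translate both the flow for $m_n$ and the flow for $m$ by $x_n$. Along a subsequence, $s_n$ converges and both sequences converge to $A^m$-flows in one and the same channel. These have the same $P$, by Lemma \ref{unique}. Hence $\mathcal P^{m_n}(x_n,s_n)-\mathcal P^m(x_n,s_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\bar q(m,q_0)\le q_0$. The upstream convergence gives $q_-\le q_0$, so neither the equations nor the data are affected by the modification. Then \eqref{back} solves Problem 2.1($m$). Condition (c) follows from Lemma \ref{compact}, because the set $O=\{H(y)>0\}$ of the upstream limit has full measure. Thus $m\in\fM$.

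Conversely, let $m\in\fM$. By (c), the uniformly subsonic solution has $\|q_-\|_\infty\le\|q\|_\infty<q_*$. So $m>\hat m$, and this solution solves Problem 3.2($m,q_0$) for every $q_0\in[\|q\|_\infty,q_*)$. Proposition \ref{modified} gives (iii). The last sentence of Lemma \ref{unique}, with the upstream condition, gives (ii).

For (i), take $q_0=q_*/2$ and suppose that $\epsilon=(\hat m/m)^{\gamma-1}\le1$. Then $1\le A_-/p_-\le1+C\epsilon$ and $Q^2\le C\epsilon$, with $C=C(\gamma)$. By \eqref{E1}, $\bar q^{\,2}\le C(\gamma,\Omega)\epsilon$, which is at most $q_0^2$ for $m>C_0\hat m$.

For (iv), let $m\in\fM$ and choose $q_0\in(\|q\|_\infty,q_*)$. By Lemma \ref{cont}, $\bar q(\cdot,q_0)<q_0$ near $m$. So $\fM$ is open and $\|M\|_\infty$ is continuous on it. Finally, let $m_n\in\fM$ tend to $m<\infty$, with $\|q^{m_n}\|_\infty\le q_0<q_*$. Lemma \ref{cont} gives $\bar q(m,q_0)\le q_0$. Thus $m\in\fM$, and $m$ is not a boundary point.
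\end{proof}

\section{Stagnation Points and Characteristic Discontinuities}

Assume the hypotheses of Theorem \ref{structure}, and fix $q_0\in(\|q\|_\infty,q_*)$. By uniqueness, the solution is the limit of the smooth flows $(\psi_n,p_n)$ used in Proposition \ref{modified}. The function $A$ is piecewise $C^{1,1}$ with break points $z_k=\psi_-(s_k)$, and its sharp minima correspond to those of $H$. Note that $\Pi(q)\ge\Pi(q_0)>0$. Write $\cL=G_{ik}(\nabla\psi)\partial_{ik}$.

\subsection{The layers and their boundaries}
On compact subsets of a layer $\{z_{k-1}<\psi<z_k\}$, the right side of \eqref{pde} for $\psi_n$ is a uniformly Lipschitz function of $(\psi_n,\nabla\psi_n)$. The De Giorgi and Schauder estimates show that $\psi$ is a $C^{2,\alpha}_{\rm loc}$ solution of \eqref{pde} in the layer. The layer lies between two disjoint Lipschitz graphs, so it is connected. In it, $\psi_y\ge0$ solves a linear elliptic equation with bounded coefficients and is not identically zero. By Harnack's inequality $\psi_y>0$. Thus $Z$ does not meet the layers.

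Now let $z_k$ not be a sharp minimum. After a reflection we may assume that $k\ge1$ and
\begin{equation}\label{good}
A(z_k-)=A(z_k),\qquad A'(z_k-)\ge0 .
\end{equation}
In the layer $\Omega^-$ below $\{\psi=z_k\}$, the positive function $\phi=z_k-\psi$ then satisfies $\cL\phi\le C\phi$.

\begin{lemma}\label{hopf}
Assume \eqref{good}, and let $\psi(\bx_0)=z_k$. Suppose that, in some Cartesian coordinates $X=(\xi,t)$ centred at $\bx_0$, the layer $\Omega^-$ contains $\{t\ge C_*|X|^{1+\delta},\ 0<|X|\le r_0\}$, where $0<\delta<1$. Then $\bx_0\notin Z$. Consequently, $\{\psi=z_k\}$ is a single Lipschitz graph $\Gamma=\{y=g(x)\}$.
\end{lemma}

\begin{proof}
We use the usual barrier $\chi=t+C't^{1+\delta}-2C_*|X|^{1+\delta}$. For $C'$ large and then $r_0$ small, $\cL\chi\ge C\chi$ in the given region, and $\chi\le0$ on its lateral boundary. The maximum principle gives $\phi\ge c\chi$, so $\phi(0,t)\ge ct/2$ for small $t$. If $\bx_0\in Z$, then $\Pi(q)=p/A(\psi)\to1$ as $\bx\to\bx_0$ in $\Omega^-$. Hence $\nabla\phi\to0$, a contradiction.

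The level set has the form $\{g^-(x)\le y\le g^+(x)\}$ with $g^\pm$ Lipschitz. If $g^-<g^+$ on an open interval, the graph of $g^-$ over it lies in $Z$. Some point of this arc is touched by a disc contained in $\Omega^-$, which contradicts the first part.
\end{proof}

If $k=N$, then $\Gamma=W_2$, and Lemma \ref{hopf} gives $\Gamma\cap Z=\emptyset$. In the next two lemmas $0<k<N$.

\subsection{Jumps of the total pressure}

\begin{lemma}\label{jump}
If \eqref{good} holds and $A(z_k+)>A(z_k)$, then $\Gamma\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that the origin lies in $\Gamma\cap Z$. Let $\Sigma_r=\{|x|<r,\ |y-g(x)|<r\}$, and let $\Sigma_r^\pm$ be its parts above and below $\Gamma$. Since $p$ is continuous, for small $r$ we have
\[
\psi_y\ge c\ \text{ in }\Sigma_r^+,\qquad \sigma=\sigma(r):=\sup_{\Sigma_r^-}|\nabla\psi|\to0\ \text{ as }r\to0 .
\]
Put $\tau=\tan\theta$. By \eqref{E2}, $\tau\in H^1(\Sigma_r^+)$. Its trace on $\Gamma$ is $g'$, because $T$ is bi-Lipschitz on $\Sigma_r^+$, $\varphi_x=\tau$, and $\varphi(\cdot,z)\to g$ as $z\downarrow z_k$. For $|\kappa|\le K$ put $\psi_\kappa=\psi_x+\kappa\psi_y=(\kappa-\tau)\psi_y$. Let $\kappa_r$ be the mean of $\tau$ over $\Sigma_r^+$, and define
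\[
E(r)=\int_{\Sigma_r^+}|\nabla\tau|^2,\qquad \mathcal E(r)=E(r)+r^{-2}\int_{\Sigma_r^-}\psi_{\kappa_r}^2 .
\]

1. \emph{The fast side.} Test $\Div(\cK_n\nabla\theta_n)=0$ with $\eta^2(\theta_n-\arctan\kappa)$, where $\eta=1$ on $\Sigma_{\varrho/2}$, $\eta=0$ outside $\Sigma_\varrho$, and $|\nabla\eta|\le C/\varrho$. In the limit,
\[
E(\varrho/2)\le C\varrho^{-2}\int_{\Sigma_\varrho\setminus\Sigma_{\varrho/2}}\psi_\kappa^2 .
\]
Take for $\kappa$ the mean $\kappa'_\varrho$ of $\tau$ over $\Sigma_\varrho^+\setminus\Sigma_{\varrho/2}$. By Poincar\'e's inequality, the part above $\Gamma$ contributes at most $C(E(\varrho)-E(\varrho/2))$. Hole filling gives a constant $\vartheta<1$ with
\begin{equation}\label{fast}
E(\varrho/2)\le\vartheta E(\varrho)+C\varrho^{-2}\int_{\Sigma_\varrho^-}\psi_{\kappa'_\varrho}^2 .
\end{equation}

2. \emph{The slow side.} We claim that there is $\mu>0$ such that, for small $r$ and $\varrho\le r/4$,
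\begin{equation}\label{slow}
\varrho^{-2}\int_{\Sigma_\varrho^-}\psi_\kappa^2\le C\Big[\Big(\frac\varrho r\Big)^{2\mu}+\sigma(r)^2\Big(\frac r\varrho\Big)^2\Big]\mathcal E(r)
\qquad\text{for }\kappa=\kappa_r,\ \kappa_\varrho,\ \kappa_\varrho' .
\end{equation}
The three means differ by at most $C(r/\varrho)E(r)^{1/2}$, and $|\psi_y|\le\sigma$ below $\Gamma$. So it suffices to treat $\kappa=\kappa_r$. For small $h>0$ let
\[
\psi^h=\frac{\psi(x+h,y+\kappa h)-\psi(x,y)}h,\qquad g_h(x)=\min\{g(x),\,g(x+h)-\kappa h\},
\]
and $\Sigma^h=\{|x|<r/2,\ g_h-r/2<y<g_h\}$. For $(x,y)\in\Sigma^h$, both points in the difference quotient lie in $\Sigma_r^-$. Thus $\psi^h$ solves a linear equation
\[
\cL_h\psi^h:=\Div(a_h\nabla\psi^h)+b_h\cdot\nabla\psi^h+c_h\psi^h=0\qquad\text{in }\Sigma^h,
\]
with bounds and ellipticity independent of $h$ and $r$. For small $r$, $-\cL_h$ is uniformly coercive on $H_0^1(\Sigma^h)$.

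Put $f(x,t)=\tau(x,g(x)+t)-\kappa$ for $t>0$, and $f_h(x,t)=h^{-1}\int_0^hf(x+\xi,t)\dd\xi$. When $y=g_h(x)$, one of the two points lies on $\Gamma$. The other lies below $\Gamma$, at vertical distance $|g(x+h)-g(x)-\kappa h|=h|f_h(x,0)|$. Hence, on the top of $\Sigma^h$,
\[
|\psi^h|\le F_h,\qquad\text{where }F_h(x,y):=\sigma|f_h(x,g_h(x)-y)| .
\]
By Poincar\'e's inequality, $\int_{\Sigma^h}(|\nabla F_h|^2+r^{-2}F_h^2)\le C\sigma^2E(r)$. Solve $\cL_hU_h=0$ with $U_h-F_h\in H^1_0(\Sigma^h)$. Coercivity gives
\[
U_h\ge0,\qquad\int_{\Sigma^h}U_h^2\le C\sigma^2r^2E(r).
\]
The functions $(\pm\psi^h-U_h)_+$ are subsolutions, are bounded by $|\psi^h|$, and vanish on the top of $\Sigma^h$. This top is a uniformly Lipschitz graph. The De Giorgi--Moser boundary estimates \cite[\S8.10]{GT} therefore bound these functions by $C(\varrho/r)^\mu r^{-1}\|\psi^h\|_{L^2(\Sigma^h)}$ on $\Sigma^h\cap\Sigma_\varrho$, for $h$ small. Since $\psi^h\to\psi_\kappa$ boundedly, letting $h\to0$ proves \eqref{slow}.

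\smallskip
3. \emph{Decay.} Let $\vartheta_1=\max\{\vartheta,4^{-\mu}\}$. Iterating \eqref{fast} and using \eqref{slow}, we obtain
\[
\mathcal E(2^{-n}r)\le C\big(n\vartheta_1^n+4^n\sigma(r)^2\big)\mathcal E(r)\qquad\text{for }n\ge3 .
\]
Fix $n$ large. For all small $r$ the factor is then at most $\frac12$. Hence $E(r)\le Cr^{2\delta}$ for some $\delta\in(0,1)$. The trace and Poincar\'e inequalities give
\[
\frac1r\int_{-r}^r|g'-\kappa_r|^2\dd x+|\kappa_r-\kappa_{r/2}|^2\le Cr^{2\delta}.
\]
So $|g(x)-\kappa_0x|\le C|x|^{1+\delta}$ for some $\kappa_0$. Lemma \ref{hopf} now applies at the origin and gives a contradiction.
\end{proof}

\subsection{Corners of the total pressure}

\begin{lemma}\label{kink}
If \eqref{good} holds and $A$ is continuous at $z_k$, then $\Gamma\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
The $A_n$ are now uniformly Lipschitz near $z_k$. So, near $\Gamma$, $\psi\in W^{2,t}_{\rm loc}$ for every $t<\infty$, and \eqref{pde} holds a.e. Put $c_\pm=j'(0)(\log A)'(z_k\pm)$. If $c_+\le c_-$, differentiating \eqref{pde} shows that $\psi_y$ is a nonnegative weak supersolution of a linear equation with bounded coefficients. The weak Harnack inequality gives $\psi_y>0$. We may therefore assume that $c_+>c_-\ge0$. Suppose that the origin lies in $\Gamma\cap Z$, so that $\nabla\psi(0)=0$.

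\smallskip
1. We have $|\psi-z_k|\le C|\bx|^2$. Otherwise $\omega(r)=r^{-2}\sup_{B_r}|\psi-z_k|$ is unbounded, and there are $r_n\to0$ with $\omega(r_n)=\max_{[r_n,r_0]}\omega\to\infty$. A subsequence of $(\psi(r_n\bx)-z_k)/(r_n^2\omega(r_n))$ converges in $C^1_{\rm loc}$ to a nonzero harmonic function $U$ of quadratic growth, with $U(0)=|\nabla U(0)|=0$. So $U$ is a quadratic form, which is incompatible with $|U_x|\le KU_y$.

\smallskip
2. Let $U$ be any limit of $r_n^{-2}(\psi(r_n\bx)-z_k)$ with $r_n\to0$, and let $\Gamma_0$ be the limit of $\Gamma/r_n$ along a subsequence. Then $U\in C^1$, $U=0$ on $\Gamma_0$, and $\Delta U=c_\pm$ above and below $\Gamma_0$. Above $\Gamma_0$ we have $U>0$, since a zero would force $U$ to vanish on an open set there, by the cone condition. Below $\Gamma_0$, $U\le0$ is subharmonic, so $U<0$ or $U\equiv0$. Limits of quadratic rescalings of $U$ have the same properties.

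Suppose first that $U=r^2\Phi$ is homogeneous. Then $\Phi''+4\Phi=c_\pm$ on two complementary arcs, with $\Phi=0$ at their ends. Solutions of these equations are $\pi$-periodic, so the positive arc has length at most $\pi$. A negative arc has length at most $\pi/2$, because $c_-\ge0$. Thus $U\equiv0$ below $\Gamma_0$, $c_-=0$, and $U=\frac12c_+(\bx\cdot\mathbf n)_+^2$ for a unit vector $\mathbf n$.

In general, put $U^r(\bx)=r^{-2}U(r\bx)$ and use the functional of Weiss \cite{We},
\[
W(r)=\int_{B_1}\big(|\nabla U^r|^2+2c_+\max\{U^r,0\}+2c_-\min\{U^r,0\}\big)-2\int_{\partial B_1}(U^r)^2 .
\]
Integration by parts gives $W'(r)=2r\int_{\partial B_1}(\dd U^r/\dd r)^2$. As $W$ is bounded, the limits of $U^r$ as $r\to0$ and as $r\to\infty$ are homogeneous. By the classification above, $W(0+)=W(\infty)$. So $U$ itself is homogeneous. We conclude that $c_-=0$ and that every $\Gamma_0$ is a line.

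\smallskip
3. Since $c_-=0$, we have $|\cL\phi|\le C\phi$ in $\Omega^-$. Let $r_n\to0$. By Harnack's inequality and Step 2, a subsequence of $\phi(r_n\bx)/\phi(0,-r_n)$ converges to a positive harmonic function below a line through the origin, of slope at most $K$ in absolute value. The limit equals $1$ at $(0,-1)$. By Harnack's inequality and Hopf's barrier, it is at least $c(K)\delta$ at $(0,-\delta)$. Fixing $\delta$ small, we get $\phi(0,-\delta r)\ge\delta^{3/2}\phi(0,-r)$ for all small $r$. Iterating this contradicts Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
(i) The statements on $Z$ and on the layers have been proved. Regularity up to a wall that is not a sharp minimum follows from \eqref{pde} and \cite[Chapter 4]{LU}.

For an interior graph $\Gamma\subset O$, we follow the regularity argument of \cite{CDY}. Near any point of $\Gamma$, the system \eqref{CR} for $(\theta_n,p_n)$ is uniformly elliptic. So $\theta$ and $p$ are H\"older continuous $H^1$ solutions of \eqref{CR} there. The locally bi-Lipschitz map $T$ turns \eqref{CR} into $\nabla^\perp P=\tilde\cK\nabla\theta$, where $\tilde\cK$ is a smooth, positive definite function of $(\theta,P,A(z))$.

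If the coefficients of a divergence-form elliptic equation are $C^\delta$ up to a flat interface from each side, then its weak solutions are $C^{1,\delta}$ up to the interface from each side; see \cite{Do}. Thus $\theta$ and $P$ are piecewise $C^{1,\delta}$. A second application shows that they are piecewise $C^{1,\alpha}$. By \eqref{lag}, $\varphi$ is piecewise $C^{2,\alpha}$, with $\varphi_z>0$. This proves (i).

\smallskip
(ii) By (i), the lower semicontinuous function $A-P$ is positive on $D$. A global minimum point $z_*$ of $A$ is not sharp, so $A-A_{\min}\le C(z-z_*)^2$ on one side of it. Hence $J(A_{\min})=\infty$, and $p_+<A_{\min}$ by \eqref{pplus}. Also $p_-<A_{\min}$. Therefore $\inf_D(A-P)>0$, and the cone condition gives $\inf u_1>0$.

\smallskip
(iii) Sharpness gives $I_H<\infty$. At the pressure $A_{\min}\ge p_-$, the gas on the streamline $s$ has density at least $\rho_-(s)$ and squared speed $S_-^{1/\gamma}(H-\min H)$. By \eqref{crocco}, $J(A_{\min})\le I_H<b-a$. So $p_+=A_{\min}$, and every downstream limit has $\nu\ne0$. This measure is carried by finitely many lines $z=z_k$ with $A(z_k)=A_{\min}$. One of these level sets of the limit therefore contains a disc. Hence there are discs $B_{2r}(\bx_n)\subset\Omega$ of fixed radius, with $x_n\to\infty$, on which $\sup|\psi-z_k|\to0$.

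Suppose that $n$ is large and $\psi(\bx')>z_k$ at some $\bx'\in B_r(\bx_n)$. Let $\Sigma=\{\psi>z_k\}\cap B_r(\bx')$. If $A(z_k+)>A(z_k)$, then $\psi_y\ge c$ in $\Sigma$, so $\sup_\Sigma\psi\ge z_k+cr$. Otherwise $A'(z_k+)>0$, and $\cL\psi\ge c$ in $\Sigma$. As in the obstacle problem, the maximum principle for $\psi-z_k-c'|\bx-\bx'|^2$ gives $\sup_\Sigma\psi\ge z_k+c'r^2$. Both conclusions are false for large $n$. The case $\psi(\bx')<z_k$ is symmetric. Thus $\psi\equiv z_k$ and $\bu=0$ in $B_r(\bx_n)$. \qed

\section{Remarks on Inhomogeneous Incompressible Euler Flows}

Proposition \ref{modified} uses only \eqref{concave} and the properties of $A$. It therefore applies to the system
\[
\Div\bu=0,\qquad\Div(\rho\bu)=0,\qquad\Div(\rho\bu\otimes\bu)+\nabla p=0 .
\]
Let $u_-$, $\rho_-$, and $1/\rho_-$ be bounded and positive a.e., and let $H=\rho_-u_-^2$ agree a.e. with a lower semicontinuous function. Take
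\[
j(q)=q,\quad p_-=1,\quad A_-=1+\tfrac12H,\quad\rho=\rho_-(\ell),\quad\bu=\sqrt{(A_-/\rho_-)(\ell)}\;\bv .
\]
Then \eqref{flow} consists of the momentum equation and Bernoulli's law $p+\frac12\rho|\bu|^2=A_-(\ell)$, and no modification is needed. Hence, in every nozzle, there is exactly one bounded flow with the given inlet state that has continuous pressure, satisfies $|u_2|\le Cu_1$ and $\rho=\rho_-(\ell)$, and obeys Bernoulli's law. This includes the Poiseuille profile of \cite{LLSX}, and uniqueness in this class holds even when stagnation zones are present.

\begin{thebibliography}{99}
\bibitem{Bae} M. Bae, Stability of contact discontinuity for steady Euler system in infinite duct, \emph{Z. Angew. Math. Phys.} 64 (2013), 917--936.
\bibitem{BP} M. Bae and H. Park, Contact discontinuities for 2-dimensional inviscid compressible flows in infinitely long nozzles, \emph{SIAM J. Math. Anal.} 51 (2019); arXiv:1810.04411.
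\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.
\bibitem{Bers} L. Bers, \emph{Mathematical Aspects of Subsonic and Transonic Gas Dynamics}, Wiley, 1958.
\bibitem{CDX} G.-Q. Chen, X. Deng, and W. Xiang, Global steady subsonic flows through infinitely long nozzles for the full Euler equations, \emph{SIAM J. Math. Anal.} 44 (2012); arXiv:1201.0291.
\bibitem{CHWX} G.-Q. Chen, F.-M. Huang, T.-Y. Wang, and W. Xiang, Steady Euler flows with large vorticity and characteristic discontinuities in arbitrary infinitely long nozzles, \emph{Adv. Math.} 346 (2019), 946--1008; arXiv:1712.08605.
\bibitem{CDY} J. Chen, X. Deng, and X. You, Steady Euler flows with contact discontinuities in infinitely long nozzles, arXiv:2607.04804 (2026).
\bibitem{Cr} L. Crocco, Eine neue Stromfunktion f\"ur die Erforschung der Bewegung der Gase mit Rotation, \emph{Z. Angew. Math. Mech.} 17 (1937), 1--7.
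\bibitem{Do} H. Dong, Gradient estimates for parabolic and elliptic systems from linear laminates, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 119--149.
\bibitem{DXX} L. Du, C. Xie, and Z. Xin, Steady subsonic ideal flows through an infinitely long nozzle with large vorticity, \emph{Comm. Math. Phys.} 328 (2014), 327--354.
\bibitem{DXY} L. Du, Z. Xin, and W. Yan, Subsonic flows in a multi-dimensional nozzle, \emph{Arch. Ration. Mech. Anal.} 201 (2011); arXiv:1101.3685.
\bibitem{Gi} D. Gilbarg, Comparison methods in the theory of subsonic flows, \emph{J. Rational Mech. Anal.} 2 (1953), 233--251.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.
\bibitem{LLSX} C. Li, Y. L\"u, H. Shahgholian, and C. Xie, Analysis on the steady Euler flows with stagnation points in an infinitely long nozzle, arXiv:2203.08375.
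\bibitem{LSTX} Y. Li, W. Shi, L. Tang, and C. Xie, Variational structure and two-dimensional subsonic jet flows for compressible Euler system with general incoming flows, arXiv:2006.05672.
\bibitem{MP} M. Munk and R. Prim, On the multiplicity of steady gas flows having the same streamline pattern, \emph{Proc. Nat. Acad. Sci. USA} 33 (1947), 137--141.
\bibitem{We} G. S. Weiss, A homogeneity improvement approach to the obstacle problem, \emph{Invent. Math.} 138 (1999), 23--50.
\bibitem{XX} C. Xie and Z. Xin, Existence of global steady subsonic Euler flows through infinitely long nozzles, \emph{SIAM J. Math. Anal.} 42 (2010), 751--784.
\end{thebibliography}

\end{document}
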